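# A short computation of the cohomology of $B_3$ and $SL_2(\mathbb Z)$ with coefficients in a geometric representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the results of Callegaro, Cohen and Salvetti on the integral cohomology of $B_3$ and $SL_2(\mathbb Z)$ with coefficients in binary forms. One explicit complex serves for both groups, and the exceptional 2- and 3-torsion is decided by divisibility by $x+y$. We also correct their formula for the 2-torsion of $H^2(B_3)$ on forms of odd degree.

## 1. Introduction

This note concerns the cohomology of the braid group $B_3$ and of its quotient $SL_2(\mathbb Z)$ with coefficients in $\mathbb Z[x,y]$, the symmetric algebra on the first homology of a torus.

Over the reals the answer is given by modular forms [Sh]. The integral answer is due to Callegaro, Cohen and Salvetti [CCS, Theorems 3.7–3.10], who describe the torsion by divided power algebras. For $H^1$ they quote Steinberg's theorem on invariants modulo $p^r$ [St], which has antecedents in [Di, F] and was proved again for $p>3$ by Deng [De]. For the higher groups they determine invariant rings of $\mathbb Z/4$ and $\mathbb Z/6$ and compare several spectral sequences. They then resolve the extensions by Bockstein operators and by counting modulo all powers of 2 and 3.

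The proof below uses no spectral sequences and no invariant rings of cyclic groups. It rests on two observations about forms of even degree.

1. There is an explicit map $\pi:H^2(B_3)\to H^1(B_3)$ whose kernel and cokernel are cyclic of order dividing 6. The higher cohomology of $SL_2(\mathbb Z)$ is the kernel and cokernel of $2\pi$.
2. The torsion of $H^1$ has a basis of monomials in the two Dickson invariants. Their behaviour under $\pi$ depends on how often $x+y$ divides them modulo $p$.

Forms of odd degree need only a dimension count. That count shows that [CCS, Theorem 3.10(a)] is false as printed in those degrees, and we prove the correct statement.

Several ingredients are known. The complex is the usual mapping cone for an amalgam; see [E, §5] and [Ca, §10] for related resolutions of $SL_2(\mathbb Z)$. The passage from invariants modulo $p^r$ to torsion in $H^1$ is that of [CCS]. The results of Section 4 are those of Dickson and Steinberg, and we include short proofs so that they need not be assumed.

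Section 2 sets up the complex and Section 3 states the results. Sections 4 and 5 treat the invariants and the cyclic groups. Sections 6 and 7 complete the proofs, and Section 8 compares our statements with those of [CCS].

## 2. General results and main tools

Let $G=SL_2(\mathbb Z)$, and let $S_d\subset\mathbb Z[x,y]$ be the module of forms of degree $d$. In the grading of [CCS] this is $M_{2d}$. The standard generators of $B_3$ act through $G$ by
$$\sigma_1:(x,y)\mapsto(x-y,\,y),\qquad \sigma_2:(x,y)\mapsto(x,\,x+y).$$
Put $a=\sigma_1\sigma_2\sigma_1$, $b=\sigma_1\sigma_2$ and $z=a^2=b^3$. Then
$$a:(x,y)\mapsto(-y,\,x),\qquad b:(x,y)\mapsto(x-y,\,x),$$
and $z$ acts on $S_d$ as $(-1)^d$.

We use the classical fact that both groups are amalgams $\langle a\rangle*_{\langle z\rangle}\langle b\rangle$ [Se, I.4]. In $B_3$ the elements $a,z,b$ have infinite order, and in $G$ they have orders $4,2,6$. Set
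$$\alpha=1+a,\qquad \beta=1+b+b^2,\qquad \nu=1+z,$$
so that $\alpha(a-1)=z-1=\beta(b-1)$. For a $G$-module $N$ define maps $N^3\to N^3$ by
$$\begin{aligned}
\phi(u,w,n)&=\big((a-1)u,\ (b-1)w,\ u-w-\nu n\big),\\
\psi(u,w,n)&=\big(\nu\alpha u,\ \nu\beta w,\ \alpha u-\beta w-(z-1)n\big).
\end{aligned}$$
Let $\phi_0(u,w)=\phi(u,w,0)$, and let $\psi_0$ be the last component of $\psi$.

**Lemma 2.1.** *The groups $H^*(B_3;N)$ and $H^*(G;N)$ are computed, respectively, by*
$$N^2\xrightarrow{\phi_0}N^3\xrightarrow{\psi_0}N
\qquad\text{and}\qquad
N^2\xrightarrow{\phi_0}N^3\xrightarrow{\psi}N^3\xrightarrow{\phi}N^3\xrightarrow{\psi}\cdots .$$

*Proof.* For an amalgam $\Gamma=A*_CB$ there is an exact sequence [B, VII.9]
$$0\to\mathbb Z[\Gamma/C]\to\mathbb Z[\Gamma/A]\oplus\mathbb Z[\Gamma/B]\to\mathbb Z\to0 .$$
Induce resolutions from $A,B,C$ and take the mapping cone. In the resulting complex an $i$-cochain is a triple $(u,w,n)$ of cochains of $A,B,C$, of degrees $i,i,i-1$. Its coboundary is $(\partial u,\ \partial w,\ \mathrm{res}\,u-\mathrm{res}\,w-\partial n)$.

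For a finite cyclic group $\langle g\rangle$ use the complex with $N$ in every degree and differentials alternately $g-1$ and the norm. Here the norms are $\nu\alpha$, $\nu\beta$, $\nu$. For an infinite cyclic group use $N\xrightarrow{g-1}N$. Since $\alpha(a-1)=z-1=\beta(b-1)$, the resolutions are compared by the chain maps equal to $1$ in even degrees and to $\alpha$, respectively $\beta$, in odd degrees. This gives the stated formulas. ∎

For $N=S_0=\mathbb Z$ we have $\phi=(0,0,u-w-2n)$ and $\psi=(4u,6w,2u-3w)$. Hence
$$H^*(B_3;\mathbb Z)=\mathbb Z,\ \mathbb Z,\ 0,\qquad H^*(G;\mathbb Z)=\mathbb Z,\ 0,\ \mathbb Z/12,\ 0,\ \mathbb Z/12,\ \dots \tag{1}$$

From now on $N=S_d$ with $d>0$, and $H^i$ stands for $H^i(B_3;N)$. For even $d$ the groups $C_2=\langle a\rangle/\langle z\rangle$ and $C_3=\langle b\rangle/\langle z\rangle$ act on $N$, with norms $\alpha$ and $\beta$. Recall that
$$\hat H^0(C_2;N)=N^a/\alpha N,\qquad H^1(C_2;N)=\ker\alpha/(a-1)N,$$
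and likewise for $C_3$.

**Proposition 2.2.** *Let $d>0$ and $k\ge1$.*

1. *We have $N^G=0$, $H^1(G;N)=H^1$ and $H^2=N/(\alpha N+\beta N)$. The groups $H^1$ and $H^2$ have the same rank.*
2. *The map $f\mapsto[((a-1)f,(b-1)f,0)]$ identifies $(N_{\mathbb Q}/N)^G$ with the torsion of $H^1$, where $N_{\mathbb Q}=N\otimes\mathbb Q$.*
3. *For odd $d$, $H^{2k}(G;N)\cong H^2$ and $H^{2k+1}(G;N)\cong H^1$.*
4. *For even $d$, the map $\pi[n]=[(0,0,n)]$ lies in an exact sequence*
$$0\to\hat H^0(C_2;N)\oplus\hat H^0(C_3;N)\xrightarrow{\,u-w\,}H^2\xrightarrow{\ \pi\ }H^1\to H^1(C_2;N)\oplus H^1(C_3;N)\to0. \tag{2}$$
*Moreover $H^{2k}(G;N)\cong\ker2\pi$ and $H^{2k+1}(G;N)\cong\operatorname{coker}2\pi$.*

*Proof.* A form fixed by $\sigma_1$ is a multiple of $y^d$, and one fixed by $\sigma_2$ is a multiple of $x^d$. So $N^a\cap N^b=N^G=0$.

If $z=-1$, then $\nu=0$. If $z=1$, then $\psi_0(u,w,n)=0$ forces $\alpha u=\beta w\in N^a\cap N^b=0$. In both cases $\ker\psi=\ker\psi_0$, so $H^1(G;N)=H^1$. The formula for $H^2$ holds because $(z-1)N\subset\alpha N$. The ranks agree because the first complex has Euler characteristic zero. This proves statement 1.

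The map in statement 2 is the connecting map of $0\to N\to N_{\mathbb Q}\to N_{\mathbb Q}/N\to0$. It is injective since $N_{\mathbb Q}^G=0$, and its image is $\ker(H^1\to H^1\otimes\mathbb Q)$.

For odd $d$ we have $\psi=(0,0,\psi_0)$ and $\phi(u,w,n)=\phi_0(u,w)$, with $\phi_0$ injective. Statement 3 follows.

Let $d$ be even. Then $\ker\psi=\ker\alpha\oplus\ker\beta\oplus N$, and $(0,0,n)\in\operatorname{im}\phi_0$ exactly when $n\in N^a\oplus N^b$. This gives (2), where the last map forgets the third coordinate. Next, $\operatorname{im}\phi=\operatorname{im}\phi_0+(0,0,2N)$, so $H^{2k+1}(G;N)=\operatorname{coker}2\pi$. Finally, the third coordinate maps $\ker\phi$ isomorphically onto $\{n:2n\in N^a\oplus N^b\}$, and maps $\operatorname{im}\psi$ onto $\alpha N+\beta N$. So $H^{2k}(G;N)\cong\ker2\pi$. ∎

## 3. Main results

For a prime $p$ let
$$P=x^py-xy^p,\qquad Q=\frac{x^{p^2}y-xy^{p^2}}{P}=\sum_{h=0}^{p}x^{(p-1)(p-h)}y^{(p-1)h}.$$
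These have degrees $p+1$ and $p(p-1)$. Let $\Omega_p(d)$ be the set of monomials $\omega=P^iQ^j$ of degree $d$. For $d>0$ put
$$q(\omega)=p^{\,1+v_p(\gcd(i,j))},\qquad T_p(d)=\bigoplus_{\omega\in\Omega_p(d)}\mathbb Z/q(\omega).$$
Write $m_d=|\Omega_2(d)|$, so that $\mu(s)=\sum_{d\ge0}m_ds^d=1/\big((1-s^2)(1-s^3)\big)$.

The case $d=0$ is (1), so the theorems are stated for $d>0$. The series in Theorem 3.2 include the term $d=0$.

**Theorem 3.1.** *For $d>0$, $H^0(B_3;S_d)=H^0(G;S_d)=0$ and*
$$H^1(B_3;S_d)\cong H^1(G;S_d)\cong\mathbb Z^{f_d}\oplus\bigoplus_pT_p(d).$$
*Here $f_d=0$ for odd $d$, and $f_d=d-1-2\lfloor d/4\rfloor-2\lfloor d/6\rfloor$ for even $d$. Equivalently,*
$$F(s)=\sum_{d>0}f_ds^d=\frac{s^2(1+s^2-s^6+s^8)}{(1-s^4)(1-s^6)}.$$

**Theorem 3.2.** *For $d>0$ and $k\ge1$, the groups $H^{2k}(G;S_d)$ and $H^{2k+1}(G;S_d)$ are finite, with torsion only at $2$ and $3$. Their 2-primary parts are:*

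| | $H^{2k}$ | $H^{2k+1}$ |
|---|---|---|
| $d$ odd | $(\mathbb Z/2)^{(d+1)/2-m_d}$ | $(\mathbb Z/2)^{m_d}$ |
| $d\equiv0 \pmod 4$ | $\mathbb Z/4\oplus(\mathbb Z/2)^{m_d-1}$ | $(\mathbb Z/2)^{f_d+m_d}$ |
| $d\equiv2 \pmod 4$ | $(\mathbb Z/2)^{m_d-1}$ | $(\mathbb Z/2)^{f_d+m_d}$ |

*The 3-primary part is $\mathbb Z/3$ for $H^{2k}$ if $6\mid d$, and for $H^{2k+1}$ if $6\mid d+2$. Otherwise it is zero.*

*Consequently the series $\sum_{d\ge0}\dim(H^i(G;S_d)\otimes\mathbb F_p)\,s^d$, for $i=2k$ and $i=2k+1$, are*
$$\frac{1-s^2+2s^3-s^4+s^6}{(1-s)(1+s^3)(1-s^4)}\quad\text{and}\quad\frac{s^2(2-s+s^2+s^3-s^4)}{(1-s)(1+s^3)(1-s^4)}\qquad(p=2),$$
$$\frac1{1-s^6}\quad\text{and}\quad\frac{s^4}{1-s^6}\qquad(p=3).$$

**Theorem 3.3.** *For $d>0$ the group $H^2(B_3;S_d)$ has rank $f_d$. Its $p$-torsion is $T_p(d)$, with the following exceptions.*

- *(a) If $p\in\{2,3\}$ and $2p\mid d$, the summand $\mathbb Z/q(Q^j)$ belonging to the pure power of $Q$ is replaced by $\mathbb Z/(p\,q(Q^j))$.*
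- *(b) If $p\in\{2,3\}$ and $2p\mid d+2$, the summand $\mathbb Z/p$ belonging to the monomial $P^{p-2}Q^j$ is deleted.*
- *(c) If $p=2$ and $d$ is odd, the 2-torsion is $(\mathbb Z/2)^{(d+1)/2-m_d}$.*

The torsion in Theorem 3.1 is found in Section 4. The ranks and Theorem 3.3 are obtained in Section 6, and Theorem 3.2 in Section 7.

## 4. Polynomial invariants for $SL_2(\mathbb Z)$

Fix a prime $p$. A bar denotes reduction modulo $p$.

**Lemma 4.1** (Dickson). *The monomials $\bar P^i\bar Q^j$ form a basis of $\mathbb F_p[x,y]^G$. The form $\bar P^i\bar Q^j$ is divisible by $x+y$ exactly $i$ times.*

*Proof.* Modulo $p$, the forms $x^{p^k}y-xy^{p^k}$ are fixed by $\sigma_1$ and $\sigma_2$. So $\bar P$ and $\bar Q$ are invariant. The monomial $\bar P^i\bar Q^j$ is divisible exactly $i$ times by $y$, and hence also by $\sigma_2y=x+y$. In particular the monomials of a given degree are independent.

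Let $f$ be an invariant form of degree $d>0$. By transitivity, $f$ takes a single value $c$ on $\mathbb F_p^2\setminus\{0\}$. Suppose $c\neq0$. Homogeneity gives $p-1\mid d$, and comparing coefficients of $x^{d-1}y$ in $f(x-y,y)=f(x,y)$ gives $p\mid d$. Since $Q(1,0)=1$, subtracting $c\,\bar Q^{d/(p(p-1))}$ reduces us to $c=0$. Then all $p+1$ lines divide $f$, so $\bar P\mid f$. Apply induction to $f/\bar P$. ∎

The next lemma is a case of [St, Theorem H], as quoted in [CCS2].

**Lemma 4.2.** *If $f\in S_d$ is $G$-invariant modulo $p^{r+1}$, then $\bar f$ is a $p^r$-th power.*

*Proof.* Write $f(1,y)=\sum c_jy^j$. For $j\ge1$ the polynomial
$$e_j=\frac{(y+p)^j-y^j}{pj}=\sum_{k=1}^{j}\binom{j-1}{k-1}\frac{p^{k-1}}{k}\,y^{j-k}$$
is monic of degree $j-1$ and has coefficients in $\mathbb Z_{(p)}$. So the $e_j$ form a basis of $\mathbb Z_{(p)}[y]$.

Invariance under $\sigma_2^p$ says that $\sum pjc_je_j\equiv0\pmod{p^{r+1}}$. Hence $p^r\mid jc_j$, and every exponent of $y$ in $\bar f$ is divisible by $p^r$. Using $\sigma_1^{-p}$ gives the same for $x$. ∎

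**Proposition 4.3.** *The $p$-torsion of $H^1$ is the direct sum of the cyclic groups generated by*
$$\delta_\omega=\Big[\Big(\tfrac{(a-1)\omega}{q(\omega)},\ \tfrac{(b-1)\omega}{q(\omega)},\ 0\Big)\Big],\qquad\omega\in\Omega_p(d),$$
*and $\delta_\omega$ has order $q(\omega)$.*

*Proof.* By Proposition 2.2 we may work with the elements $\omega/q(\omega)$ of $N_{\mathbb Q}/N$. They are invariant, because $f\equiv g\pmod p$ implies $f^{p^r}\equiv g^{p^r}\pmod{p^{r+1}}$. By Lemma 4.1 the $\omega$ are part of a basis of $N\otimes\mathbb Z_{(p)}$. So the $\omega/q(\omega)$ generate a direct sum with the stated orders.

Now let $f/p^{r+1}$ be invariant. By Lemma 4.2, $\bar f=h^{p^r}$ for some $h$, which is invariant because Frobenius is injective. By Lemma 4.1, $\bar f$ is a combination of monomials $\bar\omega$ with $p^{r+1}\mid q(\omega)$. For these, $\omega/p^{r+1}$ is a multiple of $\omega/q(\omega)$. Subtracting that combination from $f/p^{r+1}$ lowers the denominator to $p^r$, and induction finishes the proof. ∎

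## 5. Cohomology of $\mathbb Z/2$ and $\mathbb Z/3$

Let $\rho=zb$. It has order 3 in $G$. It acts as $b$ on $S_d$ for even $d$, and on $S_d/2S_d$ for all $d$.

**Lemma 5.1.** *Let $d$ be even and $p\in\{2,3\}$. Then $N^{C_p}$ has rank $2\lfloor d/(2p)\rfloor+1$, and*
$$\hat H^0(C_p;N)=\begin{cases}\mathbb Z/p&\text{if }2p\mid d,\\0&\text{otherwise,}\end{cases}\qquad
H^1(C_p;N)=\begin{cases}\mathbb Z/p&\text{if }2p\mid d+2,\\0&\text{otherwise.}\end{cases}$$
*For odd $d$, the space $(N/2N)^b$ has dimension $2m_d$.*

*Proof.* For even $d$, the element $a$ exchanges the monomials in pairs up to sign, except that it multiplies $(xy)^{d/2}$ by $(-1)^{d/2}$. So $N$ is the sum of $\mathbb Z[C_2]^{d/2}$ and a trivial or sign module of rank one. This settles $p=2$.

The element $\rho$ permutes $\ell_1=x$, $\ell_2=y-x$, $\ell_3=-y$ cyclically. For $d\ge2$, evaluation at $(1,0),(0,1),(1,1)$ is a map $S_d\to\mathbb Z^3$ with kernel $\ell_1\ell_2\ell_3S_{d-3}$. It sends the orbit $\ell_1^{d-1}\ell_2,\ \ell_2^{d-1}\ell_3,\ \ell_3^{d-1}\ell_1$ to the standard basis, up to signs. Thus $S_d\cong\mathbb Z[\langle\rho\rangle]\oplus S_{d-3}$, with $S_{-1}=0$. By induction,
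$$S_d\cong\mathbb Z[\langle\rho\rangle]^{\,k}\oplus S_e\qquad(d=3k+e,\ \ e\in\{-1,0,1\}).$$
The module $S_0$ is trivial. On $S_1$ the norm vanishes and $\det(\rho-1)=3$. This gives the cohomology groups for $p=3$.

It also shows that the invariants, over $\mathbb Z$ or modulo 2, have rank $k+1$ if $e=0$ and rank $k$ otherwise. This number is $2\lfloor d/6\rfloor+1$ for even $d$, and $2\lfloor(d+3)/6\rfloor=2m_d$ for odd $d$. ∎

**Lemma 5.2.** *Let $d$ be even and $p\in\{2,3\}$. Modulo $p$, every $C_p$-norm in $N$ is divisible by $(x+y)^{p-1}$.*

*Proof.* Let $\ell=x+y$, and let $g=a$ if $p=2$ and $g=\rho$ if $p=3$. In both cases $g\ell\equiv\ell$ and $gx\equiv x+\ell\pmod p$. So $g-1$ maps the ideal $(\ell^k)$ of $\mathbb F_p[x,y]$ into $(\ell^{k+1})$, for every $k\ge0$. Modulo $p$ the norm is $(g-1)^{p-1}$. ∎

## 6. Cohomology of $B_3$

We prove Theorem 3.3 and find the ranks, which completes Theorem 3.1.

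### 6.1. Odd degree

Here $2N=(z-1)N\subset\alpha N$. So $H^2=\bar N/(\alpha\bar N+\beta\bar N)$, where $\bar N=N/2N$. In particular $f_d=0$ and there is no odd torsion. This agrees with $\Omega_p(d)=\emptyset$ for odd $p$.

The element $a$ exchanges all monomials of $\bar N$ in pairs, so $\alpha\bar N=\bar N^a$ has dimension $(d+1)/2$. Since $b^3=1$ on $\bar N$, we have $\beta\bar N=\bar N^b$, of dimension $2m_d$ by Lemma 5.1. The intersection of these two spaces is $\bar N^G$, of dimension $m_d$ by Lemma 4.1. Hence
$$\dim H^2=(d+1)-\tfrac{d+1}2-2m_d+m_d=\tfrac{d+1}2-m_d,$$
which is (c).

### 6.2. Even degree

The rank of $H^2$ is $d+1-\operatorname{rk}N^a-\operatorname{rk}N^b$. By Lemma 5.1 this is the stated $f_d$. Summing over even $d>0$ gives
$$F(s)=1+\frac{1+s^2}{(1-s^2)^2}-\frac{1+s^4}{(1-s^2)(1-s^4)}-\frac{1+s^6}{(1-s^2)(1-s^6)},$$
which simplifies to the series of Theorem 3.1.

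Now fix $p$ and tensor everything with $\mathbb Z_{(p)}$. By (2) and Lemma 5.1, $\pi$ is an isomorphism unless $p\in\{2,3\}$ and $2p$ divides $d$ or $d+2$. These two cases remain.

**Case $2p\mid d$.** The map $\pi$ is onto, with kernel $\hat H^0(C_p;N)=\mathbb Z/p$.

Let $\omega\in\Omega_p(d)$ and $q=q(\omega)$. Since $H^1(C_2;N)=0$, we have $(a-1)\omega/q=(a-1)n$ for some $n\in N$. So $u=\omega-qn$ is fixed by $a$. Likewise some $w\equiv\omega\pmod q$ is fixed by $b$. Put
$$\xi_\omega=\Big[\frac{u-w}{q}\Big]\in H^2 .$$
Subtracting $\phi_0\big(\frac{\omega-u}q,\frac{\omega-w}q\big)$ from the cocycle defining $\delta_\omega$ shows that $\pi\xi_\omega=\delta_\omega$. Moreover $q\xi_\omega=[u-w]$ lies in $\ker\pi=\hat H^0(C_p;N)$. There it is the class of $u$ if $p=2$, and the class of $w$ if $p=3$.

By Lemma 5.2, reduction modulo $(p,x+y)$ is a well-defined homomorphism on $\hat H^0(C_p;N)$. It sends $q\xi_\omega$ to the reduction of $\omega$. By Lemma 4.1, this is nonzero exactly when $\omega$ is a pure power of $Q$. Such a power exists in degree $d$, so the homomorphism is injective on $\mathbb Z/p$. Therefore:

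- $q\xi_\omega$ generates $\ker\pi$ if $\omega=Q^j$;
- $q\xi_\omega=0$ for every other $\omega$.

Thus the $\xi_\omega$ generate the torsion of $H^2$, which has order $p\,|T_p(d)|$. The product of their orders is also $p\,|T_p(d)|$, so they generate it as a direct sum. This is (a).

**Case $2p\mid d+2$.** The map $\pi$ is injective, with cokernel $H^1(C_p;N)=\mathbb Z/p$. Let
$$\omega=Q^{d/2}\quad(p=2),\qquad \omega=PQ^{(d-4)/6}\quad(p=3).$$
In both cases $q(\omega)=p$.

Suppose that $\delta_\omega$ maps to zero in $H^1(C_p;N)$. Then, as in the previous case, $\omega$ is congruent modulo $p$ to a $C_p$-invariant form. That form is a norm, since $\hat H^0(C_p;N)=0$. By Lemma 5.2, $(x+y)^{p-1}$ divides $\bar\omega$. But by Lemma 4.1, $x+y$ divides $\bar\omega$ only $p-2$ times, a contradiction.

So the element $\delta_\omega$, of order $p$, generates the cokernel of $\pi$, and
$$H^1=\pi(H^2)\oplus\langle\delta_\omega\rangle. \tag{3}$$
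Hence $H^2\cong H^1/\langle\delta_\omega\rangle$, which is (b). ∎

## 7. Higher cohomology of $SL_2(\mathbb Z)$

We prove Theorem 3.2, using statements 3 and 4 of Proposition 2.2.

For odd $d$ the groups are $H^2$ and $H^1$. The first was found in §6.1. The second is $(\mathbb Z/2)^{m_d}$, because $P$ has odd exponent in every member of $\Omega_2(d)$.

For even $d$ we need the kernel and cokernel of $2\pi$. At odd primes they are those of $\pi$, which are given by (2) and Lemma 5.1. It remains to localize at 2.

- If $4\mid d$, then $\pi$ is onto, so $\operatorname{coker}2\pi=H^1/2H^1=(\mathbb Z/2)^{f_d+m_d}$. The kernel is torsion, and on torsion $2\pi$ is the diagonal map $\xi_\omega\mapsto2\delta_\omega$. So the kernel is the direct sum of the groups $\langle\frac{q(\omega)}2\xi_\omega\rangle$. One of them has order 4, and the other $m_d-1$ have order 2.
- If $4\mid d+2$, then (3) gives $2\pi(H^2)=2H^1$, so the cokernel is again $(\mathbb Z/2)^{f_d+m_d}$. The kernel is the subgroup of $H^2$ killed by 2. By Theorem 3.3(b) this is $(\mathbb Z/2)^{m_d-1}$.

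This proves the table. Together with (1), it gives the following series at $p=2$:
$$\mu(-s)-\frac{s^2}{1-s^4}+\frac{s}{(1-s^2)^2}=\frac{1+s+s^3+s^5+s^7+s^8}{(1-s^4)(1-s^6)},$$
$$F(s)+\mu(s)-1=\frac{2s^2+s^3+2s^4+s^5+s^6-s^8}{(1-s^4)(1-s^6)}.$$
Cancelling $1+s+s^2$ yields the stated expressions. The series at $p=3$ are immediate. ∎

## 8. Comparisons

All references to [CCS] are to its arXiv version. The degree there is $n=2d$, and the variable of the series satisfies $t^2=s$.

The algebra $\Gamma_p[X]$ of [CCS] is the divided power algebra modulo the ideal generated by the elements $p^{v_p(i)+1}X^i/i!$ with $i\ge1$. Since $k\binom ik=i\binom{i-1}{k-1}$, its component of weight $i\geq1$ is $\mathbb Z/p^{v_p(i)+1}$. Its component of weight zero is $\mathbb Z$. So the component of $\Gamma_p[P]\otimes\Gamma_p[Q]$ of weight $(i,j)\ne(0,0)$ is $\mathbb Z/q(P^iQ^j)$. In other words, $T_p(d)$ is the part of $\Gamma_p^+[P,Q]$ of degree $2d$.

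With this dictionary, (1) and Theorems 3.1 and 3.2 give Theorems 3.7 and 3.8 of [CCS]. Theorem 3.3 gives their Theorem 3.9. Its parts (a) and (b) are the modifications described in their Theorem 3.10 and Remark 3.11, read in positive degree.

Part (c) is a correction. For odd $d$, Theorem 3.10(a) of [CCS] predicts $(\mathbb Z/2)^{m_d}$. Since $m_d=\lfloor(d+3)/6\rfloor$, this agrees with (c) only for $d=3$.

The smallest case can be checked by hand. On $S_1$ we have $\beta=2b$ and $\alpha S_1=\langle x-y,\,x+y\rangle$, so
$$H^2(B_3;S_1)=\mathbb Z^2/\langle x-y,\,x+y\rangle=\mathbb Z/2,$$
whereas $m_1=0$. This value is consistent with $H_1(B_3;\mathbb Z^2)=\mathbb Z/2$, a case of [CS, Theorem 1.1]. The corrected formula is also the one implied by Theorem 3.8 and Lemma 7.1 of [CCS] themselves.
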